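\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\KK}{{\rm KK}}
\newcommand{\SM}{{\rm SM}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\allowdisplaybreaks

\title{\bf Linear Collider Reach for the Full Towers of $Z'$ Bosons
in GUT Inspired Gauge-Higgs Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GUT inspired $SO(5)\times U(1)\times SU(3)$ gauge-Higgs unification
(GHU) contains infinite Kaluza-Klein (KK) towers of $Z'$ bosons. Their
effect on $e^-e^+\to\mu^-\mu^+$ was found to be testable at the 250\,GeV
International Linear Collider (ILC) up to a KK mass scale
$m_\KK\simeq15$\,TeV, and later studies use benchmarks up to 25\,TeV.
We sum all the towers in closed form at tree level. The earlier treatment,
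with the first KK level and constant widths, underestimates the dominant
contact term by 13--25\%. Our formula gives a reach that holds for every
warp factor compatible with the top quark mass. With statistical errors
only, 250\,fb$^{-1}$ at 250\,GeV give $5\sigma$ up to $m_\KK=25$\,TeV and
$2\sigma$ up to 40\,TeV. The 1\,TeV stage gives 92 and 145\,TeV, and no
other analysis of the same muon angular distributions can add more than
11\%. A left-right asymmetry with a systematic error of $10^{-3}$ still
reaches 105\,TeV at $2\sigma$. We also derive a sum rule, free of model
parameters, between the contact terms and the leptonic $\rho$ parameter.
\end{abstract}

\section{Introduction}

The standard model (SM) offers no reason for the Higgs boson to be light.
Gauge-Higgs unification (GHU) supplies one by making the Higgs field the
fluctuation of an Aharonov-Bohm phase $\theta_H$ in an extra dimension
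\cite{Hosotani}. Realistic versions use the electroweak group
$SO(5)\times U(1)_X$ in the Randall-Sundrum (RS) space \cite{ACP}.
We consider the GUT inspired version, called the {\it B-model}
\cite{Bmodel,Veff}.

The Kaluza-Klein (KK) excitations of $\gamma$, $Z$ and $Z_R$ in this
model are $Z'$ bosons with strong couplings to left-handed fermions.
The following is known about their signals.
\begin{itemize}
\item Funatsu, Hatanaka, Hosotani, Orikasa and Yamatsu \cite{pair,talk}
 showed that $e^-e^+\to\mu^-\mu^+$ at $\sqrt s=250$\,GeV with
 250\,fb$^{-1}$ tests the KK mass scale up to $m_\KK\simeq15$\,TeV.
 They worked at tree level with statistical errors and kept the first KK
 level. Bhabha scattering was treated similarly \cite{Bhabha}.
\item LHC searches for $W'$ and $Z'$ bosons require
 $\theta_H\lesssim0.10$ and $m_\KK\gtrsim13$\,TeV. The high-luminosity
 run may reach 22\,TeV \cite{LHC}.
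\item Irles et al.\ \cite{Irles} simulated $b\bar b$ and $c\bar c$
 production at the International Linear Collider (ILC) for benchmarks
 up to $m_\KK=25$\,TeV. Ref.~\cite{Zh} finds sensitivity to tens of TeV
 in $e^-e^+\to Zh$, with parameter sets that also end at 25\,TeV.
\item Yoon and Peskin \cite{YP2} summed the KK towers for
 $e^-e^+\to f\bar f$ in related models, taking the electron to be
 localized on the UV brane. In the B-model the left-handed electron lies
 near the IR brane, and the dominant term is one that vanishes under
 their assumption.
\end{itemize}

In this paper we obtain the B-model amplitudes with all KK modes included,
as explicit functions of $\theta_H$ and the warp factor. We use them to
find the reach over the whole parameter space, and to bound what any other
analysis of the muon angular distributions could achieve. Under the
assumptions of Refs.~\cite{pair,talk}, the same data cover 25\,TeV at
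$5\sigma$ and 40\,TeV at $2\sigma$. At $\sqrt s=1$\,TeV the $2\sigma$
reach exceeds 100\,TeV.

The tools are borrowed. We use the boundary effective action
\cite{BPR,ACP}, the twisted gauge \cite{Falkowski}, the evaluation of KK
sums by five-dimensional propagators \cite{Carena,HirnSanz,YP1}, and the
idea of optimal observables \cite{DN}. To our knowledge the resulting
B-model amplitudes, the reach with its upper bound, and the sum rule
(\ref{sumrule}) are new.

Section~\ref{sec:model} recalls the model and Sec.~\ref{sec:obs} defines
the observables. The parameters are fixed in Sec.~\ref{sec:par}.
Section~\ref{sec:res} contains the results, and Sec.~\ref{sec:sum} a
summary. Derivations are collected in the appendices.

\section{GUT inspired GHU (B-model)}
\label{sec:model}

The metric is $ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2/k^2)$, with
the UV brane at $z=1$ and the IR brane at $z=z_L=e^{kL}$. The KK mass
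scale is $m_\KK=\pi k/(z_L-1)$. We write
\begin{equation}
\ell=\ln z_L,\qquad R=\frac{z_L}{k}\simeq\frac{\pi}{m_\KK},\qquad
u=\frac{z^2}{z_L^2},\qquad \xi=\sin^2\theta_H ,
\end{equation}
and drop corrections of relative order $z_L^{-1}<10^{-8}$.

The IR brane preserves $SU(2)_L\times SU(2)_R\times U(1)_X$. On the UV
brane a scalar with a large vacuum expectation value leaves only
$SU(2)_L\times U(1)_Y$. As in Ref.~\cite{pair}, the gauge fields of broken
generators obey Dirichlet conditions. Let $g_A$ and $g_B$ be the $SO(5)$
and $U(1)_X$ couplings, and $s_0,c_0$ the sine and cosine of the bare
Weinberg angle. Then $g_w=g_A/\sqrt L$, $e=g_ws_0$, $g_Z=g_w/c_0$, and
\begin{equation}
f_H^2=\frac{4}{g_w^2\ell R^2},\qquad
r\equiv\frac{g_B^2}{g_A^2}=\frac{s_0^2}{1-2s_0^2}.
\label{fH}
\end{equation}

Each lepton $f=e,\mu$ belongs to an $SO(5)$ spinor with $U(1)_X$ charge
$-\frac12$. Its bulk mass parameter is negative, as in
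Refs.~\cite{pair,talk}, and we write it as $c_f=-\frac12-\delta_f$.
Appendix~\ref{app:fermion} shows that, up to terms of order $m_f^2/m_W^2$,
\begin{itemize}
\item the right-handed lepton is a hypercharge $-1$ singlet on the UV brane;
\item the left-handed lepton is a pure $SU(2)_L$ doublet component in the
 twisted gauge, with probability density
 $\phi_f(u)=(1+\delta_f)u^{\delta_f}$.
\end{itemize}
Two kinds of integrals of these densities will appear:
\begin{align}
K&=\int_0^1\!\!\int_0^1 du\,du'\,\phi_e(u)\phi_\mu(u')\min(u,u')
 =\int_0^1du\,(1-u^{1+\delta_e})(1-u^{1+\delta_\mu})\nonumber\\
 &=1-\frac1{2+\delta_e}-\frac1{2+\delta_\mu}+\frac1{3+\delta_e+\delta_\mu},
\label{K}\\
\eta_f&=\int_0^1du\,\phi_f(u)\,u(1-\ln u)=1-\frac1{(2+\delta_f)^2},
\qquad \bar\eta=\frac{\eta_e+\eta_\mu}{2}.
\label{eta}
\end{align}

\section{Observables}
\label{sec:obs}

For massless leptons the process $e^-e^+\to\mu^-\mu^+$ is described by
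\begin{equation}
Q_{XY}(s)=\sum_V\frac{g^X_{Ve}\,g^Y_{V\mu}}{s-m_V^2},\qquad
q_{XY}=s\,Q_{XY}\qquad(X,Y=L,R),
\end{equation}
where $V$ runs over $\gamma$, $Z$ and all neutral KK vector bosons.
For $\sqrt s\ge250$\,GeV the $Z$ width changes rates by less than
$10^{-4}$, and we omit it. The $Z'$ widths are discussed in
Sec.~\ref{sec:amp}.

Let the label $-$ denote the beam setting $P_{e^-}<0<P_{e^+}$, and $+$
the reversed setting. With $x=\cos\theta$,
\begin{align}
\frac{d\sigma_-}{dx}=\frac1{32\pi s}\Big\{
&p\big[(1+x)^2q_{LL}^2+(1-x)^2q_{LR}^2\big]\nonumber\\
+\,&p'\big[(1+x)^2q_{RR}^2+(1-x)^2q_{RL}^2\big]\Big\},
\label{dsigma}
\end{align}
where $p=\frac14(1+|P_{e^-}|)(1+|P_{e^+}|)$ and
$p'=\frac14(1-|P_{e^-}|)(1-|P_{e^+}|)$. Exchanging $p$ and $p'$ gives
$d\sigma_+/dx$.

We count events in the forward region $0<x<0.95$. The integrals of
$(1\pm x)^2$ over it are $I_+=2.1383$ and $I_-=0.3333$. Define
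\begin{equation}
\Sigma_L=I_+q_{LL}^2+I_-q_{LR}^2,\qquad
\Sigma_R=I_+q_{RR}^2+I_-q_{RL}^2 .
\end{equation}
Our two observables are the forward cross section and the forward
left-right asymmetry,
\begin{equation}
\sigma_-=\frac{p\Sigma_L+p'\Sigma_R}{32\pi s},\qquad
A_{LR}=\frac1P\,\frac{\sigma_--\sigma_+}{\sigma_-+\sigma_+}
=\frac{\Sigma_L-\Sigma_R}{\Sigma_L+\Sigma_R},\qquad
P=\frac{p-p'}{p+p'}.
\label{obs}
\end{equation}
For a luminosity $\cL$ in each setting, the relative statistical error of
$\sigma_-$ and the total error of $A_{LR}$ are
\begin{equation}
\Delta_\sigma=\frac1{\sqrt{\cL\sigma_-}},\qquad
\Delta_A=\bigg[\frac{1-P^2A_{LR}^2}{P^2\cL(\sigma_-+\sigma_+)}
+\Delta_{\rm sys}^2\bigg]^{1/2}.
\label{errors}
\end{equation}
We take the ILC running plan listed in Ref.~\cite{Irles}:
$\cL=900$, 1600 and 3200\,fb$^{-1}$ at $\sqrt s=250$, 500 and 1000\,GeV.
The polarizations are $|P_{e^-}|=0.8$ and $|P_{e^+}|=0.3$, except that
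$|P_{e^+}|=0.2$ at 1\,TeV. We add the early stage of Ref.~\cite{talk},
$\cL=250$\,fb$^{-1}$ at 250\,GeV.

\section{Parameter sets}
\label{sec:par}

We use the same kind of inputs as Ref.~\cite{pair}. They are
$e^2=4\pi/128$, $m_Z=91.1876$\,GeV, $m_e=0.486$\,MeV, $m_\mu=102.7$\,MeV,
$m_t=172.9$\,GeV, and the lepton asymmetry at the $Z$ pole, expressed as
an effective angle $s_W^2=0.2312$. We set $t_W=s_W/c_W$ and
\begin{equation}
\bar m=c_Wm_Z=79.95\,{\rm GeV},\qquad v=2s_W\bar m/e=245.4\,{\rm GeV}.
\end{equation}
The free parameters are $\theta_H\le0.1$ and $\ell$. The rest follows in
four steps.

\begin{itemize}
\item[(i)] The $Z$ mass condition (\ref{mZ}) gives, up to relative
 corrections of order $\xi$,
\begin{equation}
m_\KK=\pi\bar m\sqrt{\frac{\ell}{\xi}},\qquad
\frac1{f_H^2}=\frac{\xi}{v^2},\qquad
w_Z\equiv\frac{m_Z^2R^2}{4}=\frac{\xi}{4c_W^2\ell}.
\label{mKK}
\end{equation}

\item[(ii)] The lepton masses fix $\delta_f$ as the solution with
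 $\delta_f\ell>1$ of
\begin{equation}
e^{2\delta_f\ell}=\frac{\bar m^2}{m_f^2}\,\ell\,\delta_f(1+\delta_f).
\label{delta}
\end{equation}

\item[(iii)] The $Z$ couplings, derived in Appendix~\ref{app:gauge}, are
\begin{equation}
g^X_{Zf}=g_Z\,\hat g_X\Big[1+w_Z\Big(\eta^X_f+\frac34-\frac1\ell\Big)\Big],
\qquad
\hat g_L=s_0^2-\frac12\cos^2\frac{\theta_H}2,\quad \hat g_R=s_0^2,
\label{gZ}
\end{equation}
 with $\eta_f^L=\eta_f$ and $\eta_f^R=0$. We require $g^L_Z/g^R_Z$,
 averaged over $e$ and $\mu$, to equal $1-1/(2s_W^2)$. To first order
 in $\xi$ this gives
\begin{equation}
s_0^2=s_W^2\Big[1-\frac\xi4+(1-2s_W^2)\,w_Z\bar\eta\Big].
\label{s0}
\end{equation}
 Both chiral couplings then differ from the SM by a common factor.
 Since $g_Z\hat g_R=e\,s_0/c_0$, the square of that factor is
 $1-\zeta\xi$, where
\begin{equation}
\zeta=\frac1{4c_W^2}\bigg[1-\frac1\ell
\Big((1-t_W^2)\bar\eta+\frac32-\frac2\ell\Big)\bigg].
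\label{zeta}
\end{equation}

\item[(iv)] For every bulk mass of the top multiplet one has
 (Appendix~\ref{app:fermion})
\begin{equation}
m_t\le\frac{\theta_H\,m_\KK}{2\pi}.
\label{top}
\end{equation}
 With (\ref{mKK}) this means $\ell\ge4m_t^2/\bar m^2=18.7$ at leading
 order. The corrections are below 0.5\% for $\theta_H\le0.1$, so
\begin{equation}
\ell\ge18.6 .
\label{lmin}
\end{equation}
 This agrees with the numerical limit $z_L\ge10^{8.1}$ found at
 $\theta_H=0.1$ \cite{Veff}. An approximate form of (\ref{top}) appears
 in Ref.~\cite{Bhabha}.
\end{itemize}

These formulas can be compared with published numerical solutions.
Set B of Ref.~\cite{talk} has $\theta_H=0.1$ and $\ell=26.68$. For it,
Eqs.~(\ref{delta}) and (\ref{s0}) give $c_e=-1.0067$, $c_\mu=-0.7929$ and
$s_0^2=0.2306$, the values tabulated in Ref.~\cite{Zh}.

We do not impose the conditions that come from the Higgs potential.
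They can only remove points from the region (\ref{lmin}).

\section{Results}
\label{sec:res}

\subsection{Amplitude}
\label{sec:amp}

The sum over all neutral vector bosons is
\begin{equation}
Q_{XY}(s)=F^X_eF^Y_\mu\bigg[\frac{e^2}{s\,h}
+\frac{g_Z^2\,\hat g_X\hat g_Y}{s\,h-\frac14g_Z^2f_H^2\,\xi\,b}\bigg]
-\delta_{XL}\delta_{YL}\,\frac{1+r}{2f_H^2}\,K(s).
\label{exact}
\end{equation}
It is derived in Appendix~\ref{app:gauge} without expanding in $\theta_H$
or in $s$. The functions $h(s)$, $b(s)$, $F^X_f(s)$ and $K(s)$ are defined
in (\ref{formf}). At $s=0$ the first three equal 1, and $K(0)=K$.

Well below the KK resonances, (\ref{exact}) becomes
\begin{equation}
Q_{XY}=\frac{e^2}{s}+\frac{g^X_{Ze}\,g^Y_{Z\mu}}{s-m_Z^2}-C_{XY},\qquad
C_{XY}=\kappa_{XY}\frac{\xi}{v^2}\,\big[1+O(\xi,sR^2)\big],
\label{contact}
\end{equation}
with
\begin{align}
\kappa_{LL}&=\frac{c_W^2}{2(1-2s_W^2)}\,K
 -\frac{2\bar\eta-1/\ell}{4c_W^2\,\ell},&
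\kappa_{RR}&=\frac{t_W^2}{\ell^2},\nonumber\\
\kappa_{LR}&=-\frac{t_W^2}{2\ell}\Big(\eta_e-\frac1\ell\Big),&
\kappa_{RL}&=-\frac{t_W^2}{2\ell}\Big(\eta_\mu-\frac1\ell\Big).
\label{kappa}
\end{align}
The coefficients $\kappa_{RL}$ and $\kappa_{RR}$ involve a UV-localized
electron and agree with Ref.~\cite{YP2}. Table~\ref{tab:kappa} shows that
$\kappa_{LL}$ dominates. It changes by less than 10\% while $z_L$ varies
over more than seven orders of magnitude. The signal therefore measures
mainly $\theta_H$.

\begin{table}[tbh]
\centering
{\small
\begin{tabular}{c|cccc|cccc|c}
\hline
$\ell$&$\delta_e$&$\delta_\mu$&$K$&$\bar\eta$
&$\kappa_{LL}$&$\kappa_{LR}$&$\kappa_{RL}$&$\kappa_{RR}$&$\zeta$\\
\hline
18.6&0.7306&0.4228&0.4618&0.848&0.3015&$-0.0066$&$-0.0063$&0.0009&0.290\\
27  &0.5006&0.2893&0.4271&0.825&0.2860&$-0.0045$&$-0.0043$&0.0004&0.301\\
36  &0.3742&0.2161&0.4061&0.809&0.2760&$-0.0033$&$-0.0032$&0.0002&0.307\\
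\hline
\end{tabular}}
\caption{\small Coefficients from Eqs.~(\ref{delta}), (\ref{zeta}) and
(\ref{kappa}). At leading order they do not depend on $\theta_H$.}
\label{tab:kappa}
\end{table}

Table~\ref{tab:compare} compares $C_{LL}$ with the first KK level, which
we evaluate from the masses, widths and couplings of Ref.~\cite{talk}.
The higher levels add 2--4\%.

The treatment of the widths matters more. Ref.~\cite{talk} uses the
propagator $(s-m_V^2+im_V\Gamma_V)^{-1}$. At $s\ll m_V^2$ its real part is
$-1/(m_V^2+\Gamma_V^2)$, and $\Gamma_V/m_V$ is as large as 1 in this model.
However, the absorptive part of the self-energy due to pairs of light
particles is proportional to $s$ \cite{Bardin}. The correct width term is
therefore of order $s\Gamma_V/m_V$. At 250\,GeV it is below
$10^{-3}m_V\Gamma_V$ and can be dropped. Constant widths and the truncation
together make $C_{LL}$ too small by 13\%, 18\% and 25\% for the three sets.

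\begin{table}[tbh]
\centering
{\small
\begin{tabular}{ccc|ccc}
\hline
Set&$m_\KK$ [TeV]&$\ell$&First level,&First level,&All levels,\\
&&&constant widths&no widths&Eq.~(\ref{kappa})\\
\hline
B$^{\rm L}$&11&19.10&0.102&0.113&0.117\\
B          &13&26.68&0.092&0.109&0.112\\
B$^{\rm H}$&15&35.52&0.081&0.105&0.108\\
\hline
\end{tabular}}
\caption{\small ${\rm Re}\,C_{LL}/g_w^2$ in TeV$^{-2}$ for the parameter
sets of Ref.~\cite{talk}, all with $\theta_H=0.1$. The last column is
$\kappa_{LL}\ell R^2/4$.}
\label{tab:compare}
\end{table}

Combining (\ref{contact}) with (\ref{zeta}), the deviation from the SM at
fixed inputs is
\begin{equation}
\delta q_{XY}=-\xi\Big[\kappa_{XY}\frac{s}{v^2}
+\zeta\,\big(q^\SM_{XY}-e^2\big)\Big].
\label{dq}
\end{equation}
Here $q^\SM_{XY}=e^2+(e/s_Wc_W)^2\,g_Xg_Y\,s/(s-m_Z^2)$, with
$g_L=s_W^2-\frac12$ and $g_R=s_W^2$. We have dropped the difference
between the $Z$ couplings of $e$ and $\mu$. It shifts only $q_{LR}$ and
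$q_{RL}$, by less than $2\times10^{-5}\xi$.

\subsection{Cross section}

The contact term interferes destructively with $q^\SM_{LL}$. We write
\begin{equation}
\frac{\delta\sigma_-}{\sigma_-}
=\frac{p\,\delta\Sigma_L+p'\delta\Sigma_R}{p\Sigma_L+p'\Sigma_R}
\equiv-d_\sigma\,\xi ,
\end{equation}
where $\delta\Sigma_L=2I_+q_{LL}\delta q_{LL}+2I_-q_{LR}\delta q_{LR}$,
and likewise for $\delta\Sigma_R$. The ingredients are listed in
Table~\ref{tab:num}.

\begin{table}[tbh]
\centering
{\small
\begin{tabular}{l|ccc}
\hline
$\sqrt s$ [GeV]&250&500&1000\\
\hline
$p,\ p'$&0.585, 0.035&0.585, 0.035&0.54, 0.04\\
$q^\SM_{LL}$&0.14421&0.13946&0.13842\\
$q^\SM_{RR}$&0.13223&0.12872&0.12795\\
$q^\SM_{LR}=q^\SM_{RL}$&0.05858&0.06267&0.06356\\
$\sigma_-,\ \sigma_+$ [fb]&1737, 1496&408.7, 356.2&94.1, 82.6\\
$A_{LR}$&0.084&0.077&0.076\\
\hline
$\delta q_{LL}/\xi$&$-0.326$&$-1.264$&$-5.018$\\
$\delta q_{RR}/\xi$&$-0.011$&$-0.012$&$-0.023$\\
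$\delta q_{LR}/\xi,\ \delta q_{RL}/\xi$&0.018, 0.018&0.038, 0.036&0.119, 0.114\\
\hline
$d_\sigma$&4.19 (3.99)&16.69 (15.85)&65.9 (62.6)\\
$d_A$&2.11 (2.01)&8.64 (8.21)&34.7 (33.0)\\
\hline
\end{tabular}}
\caption{\small SM values (upper block) and deviations for $\ell=18.6$.
Values in parentheses are for $\ell=27$. The coefficient $d_A$ is defined
in Eq.~(\ref{dA}).}
\label{tab:num}
\end{table}

The expected significance is $d_\sigma\xi/\Delta_\sigma$. By (\ref{mKK}),
it is at least $n$ standard deviations when
\begin{equation}
m_\KK\le\pi\bar m\,\sqrt{\frac{\ell\,d_\sigma(\ell)}{n\,\Delta_\sigma}} .
\label{reach}
\end{equation}
Appendix~\ref{app:mono} shows that $\ell\,d_\sigma(\ell)$ increases with
$\ell$. Hence the right side of (\ref{reach}) at $\ell=18.6$ is a reach
valid for every allowed warp factor. It is given in Table~\ref{tab:reach}.

At the limits in that table $|\delta q_{LL}|/q_{LL}<1\%$,
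$\xi<4\times10^{-3}$ and $sR^2<3\times10^{-3}$, so the expansions are
accurate there. At smaller $m_\KK$ the deficit keeps growing, because
$q_{LL}$ stays positive for $\theta_H\le0.1$ and $\sqrt s\le1$\,TeV.

\begin{table}[tbh]
\centering
{\small
\begin{tabular}{cc|ccc|ccc}
\hline
&&\multicolumn{3}{c|}{$\sigma_-$, statistical error only}
&\multicolumn{3}{c}{$A_{LR}$, $\Delta_{\rm sys}=10^{-3}$}\\
$\sqrt s$ [GeV]&$\cL$ [fb$^{-1}$]&$10^3\Delta_\sigma$&$5\sigma$&$2\sigma$
&$10^3\Delta_A$&$5\sigma$&$2\sigma$\\
\hline
250 &250 &1.52&25 (29) &40 (47)  &1.60&17 (20)&27 (32)\\
250 &900 &0.80&35 (41) &55 (65)  &1.20&20 (23)&32 (37)\\
500 &1600&1.24&56 (66) &88 (104) &1.43&37 (44)&59 (70)\\
1000&3200&1.82&92 (108)&145 (171)&1.84&66 (78)&105 (123)\\
\hline
\end{tabular}}
\caption{\small Reach in $m_\KK$ in TeV, rounded down, for each stage
alone. The first number holds for all $\ell\ge18.6$. The number in
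parentheses is for $\ell=27$, close to the warp factor of set B.}
\label{tab:reach}
\end{table}

For example, the heaviest benchmark of Refs.~\cite{Irles,Zh} has
$\theta_H=0.05$ and $m_\KK=25$\,TeV. For negative lepton bulk masses it
gives a deficit of 1.0\% at 250\,GeV. This is more than six times the
statistical error with 250\,fb$^{-1}$.

\subsection{Left-right asymmetry}

The cross section requires an absolute normalization. In $A_{LR}$, any
luminosity or efficiency factor common to the two beam settings cancels.
From (\ref{obs}),
\begin{equation}
\delta A_{LR}=\frac{1-A_{LR}^2}{2}
\Big(\frac{\delta\Sigma_L}{\Sigma_L}-\frac{\delta\Sigma_R}{\Sigma_R}\Big)
\equiv-d_A\,\xi .
\label{dA}
\end{equation}
The reach follows from (\ref{reach}) with $d_A$ and $\Delta_A$ in place
of $d_\sigma$ and $\Delta_\sigma$.

In Table~\ref{tab:reach} we assume $\Delta_{\rm sys}=10^{-3}$. For
comparison, an error of 0.1\% in the relative normalization of the two
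settings contributes about $6\times10^{-4}$. An error of $10^{-4}$ in
$s_W^2$ contributes about $5\times10^{-4}$, and an error of 0.25\% in $P$
contributes $2\times10^{-4}$. With this assumption the $2\sigma$ reach
exceeds 25\,TeV at every stage and 100\,TeV at $\sqrt s=1$\,TeV.

\subsection{Forward-backward asymmetries and other observables}

The forward-backward and left-right forward-backward asymmetries, and any
fit to the angular distributions, obey a common bound. Let $\nu_j$ be the
expected count in bin $j$, where $j$ labels both the angle and the beam
setting. To first order in the fluctuations, any smooth statistic is a sum
of the counts with some weights $a_j$. By the Cauchy-Schwarz inequality
its significance $n$ satisfies
\begin{equation}
n^2=\frac{\big(\sum_ja_j\,\delta\nu_j\big)^2}{\sum_ja_j^2\,\nu_j}
\le\sum_j\frac{(\delta\nu_j)^2}{\nu_j}.
\end{equation}
The right side is the large-sample value for the likelihood ratio test.

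By (\ref{dsigma}), $\nu_j$ is a sum of four non-negative terms
$\nu_j^{XY}\propto q_{XY}^2$. A second use of the same inequality gives
$(\delta\nu_j)^2/\nu_j\le4\sum_{XY}\nu_j^{XY}(\delta q_{XY}/q_{XY})^2$.
Summing over both settings and over $-1<x<1$, we find
\begin{equation}
n^2\le\frac{\cL\,(p+p')}{3\pi s}\sum_{X,Y}(\delta q_{XY})^2 .
\label{upper}
\end{equation}

With the entries of Table~\ref{tab:num}, the significance of $\sigma_-$
is 0.83, 0.83 and 0.82 of the maximum allowed by (\ref{upper}) at the three
energies. The reach scales as the square root of the significance. No
analysis of these angular distributions can therefore exceed the
$\sigma_-$ columns of Table~\ref{tab:reach} by more than 11\%.

\subsection{Sum rule}

The integral $K$ also enters muon decay. We neglect the seesaw mixing
with brane fermions, so that each light neutrino has the profile of its
left-handed charged partner. Then (\ref{cc}) gives
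\begin{equation}
4\sqrt2\,G_F=\frac1{f_H^2}\Big(\cot^2\frac{\theta_H}2+2K\Big).
\label{GF}
\end{equation}
This sum was evaluated numerically in Ref.~\cite{Wmass}. An analogous
formula for leptons in the vector representation is given in
Ref.~\cite{YP1}.

Define the leptonic $\rho$ parameter through the axial $Z$ couplings,
\begin{equation}
\rho=\frac{(g^L_{Ze}-g^R_{Ze})(g^L_{Z\mu}-g^R_{Z\mu})}{\sqrt2\,G_Fm_Z^2}.
\end{equation}
It equals 1 in the SM at tree level. By (\ref{gZ}) and (\ref{mZ}), the
numerator is
\[
\frac{m_Z^2}{f_H^2\xi}\Big[1-\frac\xi2
+w_Z\Big(2(1-2s_W^2)\bar\eta-\frac1\ell\Big)\Big]
\]
to first order in $\xi$. By (\ref{GF}),
$\sqrt2G_F=[1-\xi/2+K\xi/2]/(f_H^2\xi)$ to the same order. Hence
\begin{equation}
1-\rho=\xi\bigg[\frac K2
-\frac{2(1-2s_W^2)\bar\eta-1/\ell}{4c_W^2\,\ell}\bigg].
\label{rho}
\end{equation}

Comparing this with (\ref{kappa}), we obtain at order $\xi$
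\begin{equation}
C_{LL}-\frac{C_{LR}+C_{RL}}2+\frac{3-4s_W^2}{4(1-2s_W^2)}\,C_{RR}
=\frac{c_W^2}{1-2s_W^2}\,\sqrt2\,G_F\,(1-\rho).
\label{sumrule}
\end{equation}
Indeed, both sides equal
\[
\frac{\xi}{v^2}\bigg[\frac{c_W^2K}{2(1-2s_W^2)}-\frac{\bar\eta}{2\ell}
+\frac1{4(1-2s_W^2)\ell^2}\bigg].
\]
Equation (\ref{sumrule}) contains neither $\theta_H$, nor $m_\KK$, nor the
bulk masses. A deficit of muon pairs at high energy must be accompanied by
a definite decrease of $\rho$ at the $Z$ pole. A deficit of 1\% in
$\sigma_-$ at 250\,GeV requires $\delta\rho\simeq-5\times10^{-4}$.

\section{Summary}
\label{sec:sum}

We summed the $\gamma$, $Z$ and $Z_R$ towers in $e^-e^+\to\mu^-\mu^+$ in
the GUT inspired GHU. Their main effect is a left-handed contact term of
about $0.29\sin^2\theta_H/v^2$. For every allowed warp factor, the
statistical $2\sigma$ reach in $m_\KK$ is at least 40\,TeV in the early
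stage of the ILC. It is at least 55, 88 and 145\,TeV for the full runs at
250, 500 and 1000\,GeV. These values are within 11\% of the best that the
muon angular distributions allow. If a signal appears, the sum rule
(\ref{sumrule}) tests whether it comes from this model.

Like Refs.~\cite{pair,talk}, the calculation is at tree level. It omits
initial state radiation, backgrounds and detector effects, so it is less
detailed experimentally than the quark pair study of Ref.~\cite{Irles}.
If half of the events are lost, the statistical reach falls by 16\%.
An analysis of data will need the SM radiative corrections. Loop
corrections to the contact terms and to the top mass relation (\ref{top})
remain to be computed.

\appendix

\section{Sum over the KK towers}
\label{app:gauge}

\subsection{Amplitude at arbitrary energy}

We work in the twisted gauge, where the background $A_z$ vanishes. The IR
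boundary conditions are unchanged, while the UV ones are rotated by
$\theta_H$ in the 4-5 plane of $SO(5)$. Currents of massless leptons are
conserved, so only the transverse part of $A_\mu$ contributes.

We absorb the gauge couplings into the fields and set $w=sR^2/4$ and
$\epsilon=z_L^{-2}$. In the variable $u$, the quadratic Lagrangian of an
$SO(5)$ component with source $J$ is
\begin{equation}
\int_\epsilon^1du\,\Big\{-\frac{f_H^2}{4}
\Big[(\partial_uA)^2-\frac wuA^2\Big]+JA\Big\}.
\label{action}
\end{equation}
For the $U(1)_X$ field, $f_H^2$ is replaced by $f_H^2/r$.

At $u=1$ the fields $A^{a_L}$, $A^{a_R}$ and $A^X$ obey Neumann conditions,
and the coset fields $A^{\hat a}$ obey Dirichlet conditions. At
$u=\epsilon$ the independent values are the $SU(2)_L\times U(1)_Y$ fields
$W^a$ and $B$. With $E^a=W^a-\delta^{a3}B$, the rotation gives
\begin{align}
A^{a_L}&=W^a-E^a\sin^2\frac{\theta_H}2,&
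A^{\hat a}&=\frac{\sin\theta_H}{\sqrt2}E^a,\nonumber\\
A^{a_R}&=\delta^{a3}B+E^a\sin^2\frac{\theta_H}2,&
A^X&=B\qquad(a=1,2,3).
\label{UV}
\end{align}
The fourth coset field vanishes on both branes and has no source.

Let $\cN$ and $\cD$ solve $uA''+wA=0$ with $\cN(1)=1$, $\cN'(1)=0$ and
$\cD(1)=0$, $\cD'(1)=-1$. They are combinations of
$\sqrt u\,J_1(2\sqrt{wu})$ and $\sqrt u\,Y_1(2\sqrt{wu})$, with Wronskian
$\cN'\cD-\cN\cD'=1$. Let $G(u,u')$ be the Green function of
$-\partial_u^2-w/u$ with a Dirichlet condition at $\epsilon$ and a Neumann
condition at 1. At $w=0$ it is $\min(u,u')-\epsilon$. Define
\begin{align}
h&=\frac{\cN'(\epsilon)}{2\ell w\,\cN(\epsilon)},\qquad
b=\frac1{\cN(\epsilon)\cD(\epsilon)},\qquad
F^L_f=\int du\,\phi_f(u)\frac{\cN(u)}{\cN(\epsilon)},\qquad F^R_f=1,
\nonumber\\
K(s)&=\int\!\!\int du\,du'\,\phi_e(u)\,G(u,u')\,\phi_\mu(u').
\label{formf}
\end{align}

We split each field into two parts. The first is its UV value times
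$\cN(u)/\cN(\epsilon)$ or $\cD(u)/\cD(\epsilon)$, according to its IR
condition. The second vanishes at $u=\epsilon$. The first part solves the
free equation, so (\ref{action}) has no cross term between them.

The second part couples only to left-handed leptons. In the neutral
channel it does so through $A^{3_L}$ and $A^X$, each with charge
$-\frac12$. Its exchange contributes
$-(2/f_H^2)(\frac14+\frac r4)K(s)$ to $Q_{LL}$. This is the last term of
(\ref{exact}).

For the first part, the free Lagrangian reduces to the boundary term
$\frac14f_H^2\,A\,\partial_uA$ at $u=\epsilon$. The Wronskian gives
$\cD'/\cD=\cN'/\cN-b$ there. Using (\ref{UV}) and (\ref{fH}), the sum over
components is
\begin{equation}
\frac{s\,h}{2g_w^2}\Big[W^aW^a+\Big(1+\frac1r\Big)B^2\Big]
-\frac{f_H^2\,\xi\,b}{8}E^aE^a .
\label{boundary}
\end{equation}
Now put $W^3=eA^\gamma+g_Zc_0^2Z$ and $B=eA^\gamma-g_Zs_0^2Z$. The neutral
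part of (\ref{boundary}) is then diagonal at every $s$:
\[
\tfrac12\,s\,h\,(A^\gamma)^2
+\tfrac12\big(s\,h-\tfrac14g_Z^2f_H^2\xi\,b\big)Z^2 .
\]
A left-handed lepton couples to $-\frac12F^L_f(A^{3_L}+A^X)$, evaluated
with (\ref{UV}). A right-handed lepton couples to $-B$. Both couplings
have the form $F^X_f(-eA^\gamma+g_Z\hat g_XZ)$. Exchange of $A^\gamma$
and $Z$ gives the remaining terms of (\ref{exact}).

The components $a=1,2$ give the charged current amplitude in the same way:
\begin{equation}
Q^{\rm cc}(s)=\frac{g_w^2\cos^4(\theta_H/2)\,F^L_eF^L_\mu}
{s\,h-\frac14g_w^2f_H^2\,\xi\,b}-\frac{2K(s)}{f_H^2},\qquad
Q^{\rm cc}(0)=-4\sqrt2\,G_F .
\label{cc}
\end{equation}

\subsection{Expansion below the resonances}

Iterating $A''=-wA/u$ from $u=1$ gives
\begin{align}
\cN&=1+w(u-1-u\ln u)+O(w^2),\nonumber\\
\cD&=1-u+w\big[\tfrac12(u^2-1)-u\ln u\big]+O(w^2),\nonumber\\
\cN'(\epsilon)&=w\int_\epsilon^1\frac{du}u\,\cN
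=2\ell w+(2-2\ell)w^2+O(w^3).
\end{align}
To first order in $w$, therefore,
\begin{equation}
h=1+\frac w\ell,\qquad b=1+\frac{3w}2,\qquad F^X_f=1+w\,\eta^X_f .
\end{equation}

Let $\beta=\frac32-\frac1\ell$, so that $sh/b=s(1-\beta w)$. The $Z$ pole
of (\ref{exact}) lies at
\begin{equation}
m_Z^2(1-\beta w_Z)=\frac14g_Z^2f_H^2\,\xi=\frac{\xi}{c_0^2\,\ell R^2}.
\label{mZ}
\end{equation}
The $Z$ denominator then factorizes as $b\,(s-m_Z^2)[1-\beta(w+w_Z)]$.
With $\tau_{XY}=\eta^X_e+\eta^Y_\mu-1/\ell$, the first two terms of
(\ref{exact}) become
\begin{equation}
\frac{e^2}s\,(1+w\,\tau_{XY})
+\frac{g_Z^2\hat g_X\hat g_Y}{s-m_Z^2}\,(1+w\,\tau_{XY}+\beta w_Z).
\end{equation}
The residue at $s=m_Z^2$ is the product of the couplings (\ref{gZ}).
Removing the two poles leaves
\begin{equation}
C_{XY}=\delta_{XL}\delta_{YL}\frac{(1+r)K}{2f_H^2}
-\frac{R^2}4\,\tau_{XY}\big(e^2+g_Z^2\hat g_X\hat g_Y\big).
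\end{equation}
At leading order in $\xi$, the last bracket equals $g_w^2/(4c_W^2)$ for
$LL$, $g_w^2t_W^2/2$ for $LR$ and $RL$, and $g_w^2t_W^2$ for $RR$.
Since $g_w^2R^2/4=1/(\ell f_H^2)$, we obtain (\ref{kappa}).

As a check, the same expansion of (\ref{cc}) gives the $W$ coupling in
units of $g_w/\sqrt2$,
\[
\cos^2\frac{\theta_H}2\,\Big[1+\frac{m_W^2R^2}4
\Big(\eta_f+\frac34-\frac1\ell\Big)\Big].
\]
Ref.~\cite{Wmass} takes $\theta_H=0.1$ and $m_\KK=13$\,TeV, with
$m_W=80.396$\,GeV and $(c_e,c_\mu)=(-1.012,-0.796)$, so that $\ell=26.4$.
The formula gives 0.997648 for $e$ and 0.997645 for $\mu$. The numerical
results of that paper are 0.997649 and 0.997646.

\section{Fermion wave functions}
\label{app:fermion}

We use the mode functions of Ref.~\cite{Bmodel}, in the form summarized in
Ref.~\cite{Wmass}. For mass $k\lambda$ and bulk mass parameter $c$,
\begin{equation}
\Big(\partial_z+\frac cz\Big)\binom{C_L}{S_L}=\lambda\binom{S_R}{C_R},\qquad
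\Big(-\partial_z+\frac cz\Big)\binom{C_R}{S_R}=\lambda\binom{S_L}{C_L}.
\label{ode}
\end{equation}
At $z=z_L$ one has $C_{L,R}=1$ and $S_{L,R}=0$, and $C_LC_R-S_LS_R=1$
everywhere.

Consider a charged lepton or an up-type quark in the twisted gauge. Up to
a phase convention, its $([{\bf2},{\bf1}],[{\bf1},{\bf2}])$ components are
$(\alpha C_L,\alpha'S_L)$ for the left-handed part and
$(\alpha S_R,\alpha'C_R)$ for the right-handed part, with measure $dz$.
The conditions at $z=1$ are
\begin{equation}
\alpha S_R\cos\frac{\theta_H}2+\alpha'C_R\sin\frac{\theta_H}2=0,\qquad
\alpha C_L\sin\frac{\theta_H}2-\alpha'S_L\cos\frac{\theta_H}2=0 .
\label{UVf}
\end{equation}
They give the known mass equation
\begin{equation}
-S_L(1)S_R(1)=\sin^2\frac{\theta_H}2 .
\label{masseq}
\end{equation}

\subsection{Light leptons}

Let $c=-\frac12-\delta$ with $0<\delta<1$, and $\lambda z_L=m_fR\ll1$.
Iterating (\ref{ode}) from $z_L$ gives
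\begin{align}
C_L&\simeq\Big(\frac z{z_L}\Big)^{\frac12+\delta},&
S_L&\simeq-\frac{\lambda\,(zz_L)^{\frac12+\delta}}{2\delta}
\big(z^{-2\delta}-z_L^{-2\delta}\big),\nonumber\\
C_R&\simeq\Big(\frac{z_L}z\Big)^{\frac12+\delta},&
S_R&\simeq\frac{\lambda z_L}{2(1+\delta)}\,C_R\,\big(1-u^{1+\delta}\big).
\end{align}
Equation (\ref{masseq}) becomes
$(m_fR)^2z_L^{2\delta}=4\delta(1+\delta)\sin^2(\theta_H/2)$. With
(\ref{mKK}) this is (\ref{delta}) at leading order in $\xi$. In
particular, $z_L^{-2\delta}<3\times10^{-7}$ for both $e$ and $\mu$.

For the left-handed mode, (\ref{UVf}) gives
$\alpha'S_L/(\alpha C_L)=O(\theta_Hz^{-2\delta})$. The next iteration
changes $C_L$ by a relative amount $O(\theta_H^2z^{-2\delta})$. The leading
density is $z^{1+2\delta}dz\propto u^\delta du$, and the mean of
$z^{-2\delta}$ in it is $O(z_L^{-2\delta})$. To that accuracy the mode is
a doublet component with density $\phi_f$.

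The right-handed density is proportional to $z^{-1-2\delta}dz$, in which
the mean of $u$ is $O(z_L^{-2\delta})$. This mode therefore sees the UV
values of the gauge fields. By the first condition in (\ref{UVf}), it is
there a pure $[{\bf1},{\bf2}]$ component in the original gauge. It couples
to $-B$.

\subsection{Top quark}

Let $y(z)=-S_LS_R$, so that $C_LC_R=1-y$. Just below $z_L$ the functions
$C_L$, $C_R$, $S_R$ and $-S_L$ are positive. While they remain so,
(\ref{ode}) and the inequality of arithmetic and geometric means give
\begin{equation}
-\frac{dy}{dz}=\lambda\,(C_RS_R-C_LS_L)\ge2\lambda\sqrt{y(1-y)}
\label{yineq}
\end{equation}
for any $c$. Thus $y$ grows as $z$ decreases, and none of the four
functions can vanish before $y$ reaches 1.

Now increase $\lambda$ from zero. Until $y$ reaches 1 somewhere, its
maximum is at $z=1$. Hence $y(1)$ passes through $\sin^2(\theta_H/2)<1$
first, and (\ref{yineq}) holds on the whole interval for the lowest root
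of (\ref{masseq}). Integrating it gives
\[
\frac{\theta_H}{2}=\arcsin\sqrt{y(1)}\ge\lambda(z_L-1),
\]
which is (\ref{top}). Equality holds at $c=0$.

\section{Dependence of the reach on the warp factor}
\label{app:mono}

Equation (\ref{delta}) implies $\delta_f\ell>6$. Differentiating it gives
\begin{equation}
0<-\frac{d\ln\delta_f}{d\ln\ell}
=\frac{\delta_f\ell-\frac12}{\delta_f\ell-\frac{1+2\delta_f}{2+2\delta_f}}
<1.1 .
\end{equation}
From (\ref{K}) we have $K\ge\frac13$ and
$0\le\delta_f\,\partial K/\partial\delta_f\le\delta_f/(2+\delta_f)^2\le\frac18$.
Hence
\begin{equation}
\frac{d(\ell K)}{d\ell}\ge\frac13-\frac{2.2}8>0.058 .
\end{equation}

The $\eta_f$ decrease with $\ell$, with $|d\eta_f/d\ell|<0.005$ for
$\ell\ge18.6$. Equation (\ref{kappa}) then gives
$d(\ell\kappa_{LL})/d\ell>0.04$. The derivatives of $\ell\kappa_{LR}$,
$\ell\kappa_{RL}$ and $\ell\kappa_{RR}$ are each below $10^{-3}$ in
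magnitude. By (\ref{zeta}), $\ell\zeta$ increases with $\ell$.

Both $d_\sigma$ and $d_A$ are linear in the $\kappa_{XY}$ and $\zeta$,
with coefficients fixed by the SM entries of Table~\ref{tab:num}. The
coefficients of $\kappa_{LL}$ and $\zeta$ are positive. Each of the other
three is at most 1.1 times that of $\kappa_{LL}$ in magnitude. Therefore
$\ell d_\sigma$ and $\ell d_A$ increase for all $\ell\ge18.6$.

\end{document}
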